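\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[$L^1$-contraction and the uniqueness threshold]{$L^1$-contraction for arbitrary costs and the uniqueness threshold for Darcy's law}
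\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^1$-contraction principle of Jacobs, Kim and Tong for every nonnegative measurable cost on arbitrary measurable spaces, without assuming that minimizers are unique. We then study the JKO scheme for energy densities that are only measurable in space and for costs generated by a convex Lagrangian. Along subsequences, the scheme converges in $L^1$, locally uniformly in time, to a contraction semigroup of weak solutions. For Darcy's law and its $q$-Laplacian analogues, weak solutions are unique and the whole scheme converges as soon as the density is a $\frac12$-H\"older function of the pressure. This exponent is optimal: in dimensions $d\geq3$, uniqueness fails for every smaller one.
\end{abstract}

\maketitle

\section{Introduction}

In a heterogeneous porous medium, the relation between the density $\rho$ of a fluid and its pressure $p$ changes from point to point, often discontinuously. We consider the generalized Darcy law
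\[
\rho_t+\nabla\cdot m=0,\qquad m\in\rho\,\partial_\xi H(x,-\nabla p),\qquad p\in\partial_z s(\rho,x)
\leqno(P)
\]
in a bounded Lipschitz domain $\Omega\subset\R^d$, with no flux through $\partial\Omega$. Here $H(x,\cdot)$ is the convex dual of a Lagrangian $L(x,\cdot)$, and $s$ is the density of the energy $E(\rho)=\int_\Omega s(\rho(x),x)\,dx$. The choice $H=\frac12|\xi|^2$ gives Darcy's law $\rho_t=\nabla\cdot(\rho\nabla p)$.

The JKO scheme \cite{JKO} approximates $(P)$ by iterating the \emph{primal problem}
\begin{equation}\label{primal}
J_\tau\mu:=\argmin_\rho\,E(\rho)+C_\tau(\rho,\mu),
\end{equation}
where $C_\tau$ is the optimal transport cost for the action of $L$ over a time step $\tau$. Jacobs, Kim and Tong \cite[Theorem 1.3]{JKT} discovered that such a step contracts the $L^1$ distance whenever the cost is symmetric, $C^1$ and twisted. L\'eger and Sylvestre \cite{LS} traced this to an exchange property of transport costs. They extended it to continuous costs on compact metric spaces, and also to entropic and unbalanced transport. An extension to the whole space for a quadratic cost appears in \cite{BCDQ}.

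For the quadratic cost and for energies whose dual is differentiable in $x$, the contraction was used in \cite{JKT} to obtain subsequential convergence in space-time $L^1$. Two questions were left open there: the passage to the limit when $\partial_\xi H$ is nonlinear, and the uniqueness of weak solutions without a structural condition on the $x$-dependence. Nonlinear fluxes are treated in \cite{Ag,FGY,CS}, for spatially homogeneous internal energies, possibly with a potential term.

In this paper we remove the regularity and compactness assumptions from the contraction principle. We then pass to the limit for nonlinear $\partial_\xi H$ and measurable energies, and find the exact H\"older threshold for uniqueness in this class.

\subsection{Assumptions and main results}

Let $\cX,\cY$ be measurable spaces and let $c:\cX\times\cY\to[0,\infty]$ be measurable. Let $E$ be a functional on finite nonnegative measures on $\cX$, with values in $(-\infty,\infty]$, such that
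\begin{equation}\label{local}
E\big(\nu_0+\theta(\nu_1-\nu_0)\big)+E\big(\nu_1-\theta(\nu_1-\nu_0)\big)\leq E(\nu_0)+E(\nu_1)
\end{equation}
for all $\nu_0,\nu_1$ and all measurable $\theta:\cX\to[0,1]$. Convex integral functionals satisfy \eqref{local}, by convexity at each point. Given a finite nonnegative measure $\mu$ on $\cY$, we minimize $\int c\,d\pi+E(\pi_\cX)$ over measures $\pi\geq0$ with marginal $\pi_\cY=\mu$. Let $\cM(\mu)$ be the set of marginals $\pi_\cX$ of minimizers with finite value. Below, $\norm{\cdot}$ is the total variation norm, or the $L^1(\Omega)$ norm for functions.

\begin{theorem}[Contraction principle]\label{thm:contraction}
If $\nu_0\in\cM(\mu_0)$ and $\cM(\mu_1)\neq\varnothing$, then some $\nu_1\in\cM(\mu_1)$ satisfies
\[
\norm{(\nu_1-\nu_0)_+}\leq\norm{(\mu_1-\mu_0)_+},\qquad \norm{(\nu_1-\nu_0)_-}\leq\norm{(\mu_1-\mu_0)_-}.
\]
\end{theorem}

For the continuum problem, let $s^*(\cdot,x)$ be the convex dual of $s(\cdot,x)$. We assume the following.
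\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $s$ is Borel and bounded below, and $s(\cdot,x)$ is convex and lower semi-continuous. Moreover $s(z,x)=+\infty$ for $z<0$, $s(0,x)=0$, and $s(z,x)/z\to\infty$ as $z\to\infty$, uniformly in $x$.
\item $s^*(\cdot,x)$ is differentiable. We write $a(p,x):=\partial_ps^*(p,x)$, and often omit $x$.
\item For each $k\in\R$, either $a(k,\cdot)=0$ a.e.\ or $\essinf_\Omega a(k,\cdot)>0$. The second case occurs for some $k$, and $p_*\in[-\infty,\infty)$ denotes the infimum of such $k$.
\item\label{A4} With $G=\R^d$ or $G=\bar\Omega$, the Lagrangian $L:G\times\R^d\to[0,\infty)$ is continuous and convex in $v$, and $L(x,0)=0$. For some $r\in(1,\infty)$ and $\Lambda>0$,
\[
\Lambda^{-1}|v|^r-\Lambda\leq L(x,v)\leq\Lambda(1+|v|^r).
\]
\end{enumerate}
The first three assumptions follow from (s1)--(s5) of \cite{JKT}, but involve no regularity in $x$. We set $q=r/(r-1)$, and for $x,y\in\bar\Omega$ we use the cost
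\[
c_\tau(x,y):=\inf\Big\{\int_0^\tau L(\gamma,\gamma')\,dt:\ \gamma\in W^{1,r}([0,\tau];G),\ \gamma(0)=y,\ \gamma(\tau)=x\Big\}.
\]
The classical scheme corresponds to $G=\R^d$ and $L=\frac12|v|^2$. With $\bar a(x):=\sup_pa(p,x)$, the initial data are taken from
\[
X:=\Big\{\rho\in L^1(\Omega):\ 0\leq\rho\leq\bar a,\ \ 0<\textstyle\int\rho<\int\bar a\Big\}.
\]
They need not have finite energy. We put $\rho^\tau(t):=J_\tau^{\lceil t/\tau\rceil}\rho_0$ and $\Omega_T:=\Omega\times(0,T)$.

\begin{definition}
Let $\rho_0\in X$ satisfy $\rho_0\leq a(M)$ for some $M\in\R$. A triple $(\rho,p,m)$ is a \emph{weak solution} of $(P)$ on $[0,T]$ if the following hold.
\begin{enumerate}
\item $p:\Omega_T\to[p_*,\infty)$ is bounded above, and $p\vee k\in L^q(0,T;W^{1,q}(\Omega))$ for all $k>p_*$. We set $\nabla p:=\nabla(p\vee k)$ on $\{p>k\}$, and $\nabla p:=0$ on $\{p=p_*\}$.
\item $m\in L^r(\Omega_T)$, and a.e.\ we have $\rho=a(p)$ and $m\in\rho\,\partial_\xi H(x,-\nabla p)$. Here $a(-\infty):=0$.
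\item For a.e.\ $t$ and all $\phi\in W^{1,q}(\Omega)$,
\begin{equation}\label{CE}
\int_\Omega(\rho(t)-\rho_0)\phi=\int_0^t\int_\Omega m\cdot\nabla\phi .
\end{equation}
\end{enumerate}
\end{definition}

For Darcy's law with bounded $p\in L^2(0,T;H^1(\Omega))$, this is the formulation of \cite[Theorem 6.1]{JKT}.

\begin{theorem}[Continuum limit]\label{thm:limit}
Assume \ref{A1}--\ref{A4}. Every sequence $\tau\to0$ has a subsequence along which
\[
\sup_{0\leq t\leq T}\norm{\rho^\tau(t)-S(t)\rho_0}\to0\qquad\text{for all }\rho_0\in X,\ T>0.
\]
Here $S$ is a strongly continuous, mass preserving semigroup on $X$, and
\[
\norm{(S(t)\rho_0-S(t)\rho_0')_+}\leq\norm{(\rho_0-\rho_0')_+}.
\]
If $\rho_0\leq a(M)$ for some $M$, then $S(\cdot)\rho_0$ is the density of a weak solution on each $[0,T]$.
\end{theorem}

We call $a$ \emph{$\alpha$-H\"older} if for each compact $I\subset(p_*,\infty)$ there is $C_I$ with
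\[
|a(p,x)-a(p',x)|\leq C_I|p-p'|^\alpha\qquad\text{for }p,p'\in I\text{ and a.e.\ }x.
\]
We also use the following condition, for all $x,\xi_1,\xi_2$ and $v_i\in\partial_\xi H(x,\xi_i)$:
\begin{equation}\label{H}
|v_2\cdot(\xi_1-\xi_2)|^2\leq C(1+|\xi_1|+|\xi_2|)^q\,(v_1-v_2)\cdot(\xi_1-\xi_2).
\end{equation}
By the usual monotonicity inequality for the $q$-Laplacian, it holds for $H=\frac1q|A(x)\xi|^q$ when $A$ and $A^{-1}$ are bounded.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \ref{A1}--\ref{A4}. Suppose that $a$ is $\frac12$-H\"older and \eqref{H} holds, or that $a$ is $1$-H\"older. Then the density of a weak solution is determined by $\rho_0$. The convergence in Theorem \ref{thm:limit} holds as $\tau\to0$, without passing to a subsequence.
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
Let $d\geq3$, $0<\alpha<\frac12$ and $H=\frac12|\xi|^2$. There are a box $\Omega$ and an energy satisfying (A1)--(A3), with $a$ $\alpha$-H\"older and strictly increasing in $p$, for which $(P)$ has two weak solutions with the same initial datum and different densities. Both have $p\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega))$, $\rho\in C([0,T];L^1(\Omega))$ and $\essinf\rho>0$.
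\end{theorem}

The exponent $\frac12$ is familiar as a sufficient condition from the work of Carrillo--Chipot \cite{CC} and Otto \cite{Otto}, and our proof of Theorem \ref{thm:unique} follows Otto's doubling of the time variable. Its necessity is an effect of heterogeneity: for Darcy's law with $a=a(p)$, no modulus of continuity is needed \cite{Ca}.

\begin{remark}
The energy in Theorem \ref{thm:sharp} is only measurable in $x$. Thus, for $\alpha<\frac12$, we do not decide uniqueness when $s^*$ is differentiable in $x$, as it is in \cite{JKT}. The criteria in \cite[Section 7]{JKT} concern the $x$-dependence of $s^*$ and are not contained in Theorem \ref{thm:unique}. For $\alpha<\frac12$ we also leave open uniqueness when $d\leq2$, and convergence of the whole scheme.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects basic facts and a chain rule. Section \ref{sec:dual} derives a one-step dissipation inequality from the dual problem. Theorem \ref{thm:contraction} is proved in section \ref{sec:contraction}, and Theorem \ref{thm:limit} in sections \ref{sec:compact} and \ref{sec:limit}. Sections \ref{sec:unique} and \ref{sec:sharp} treat the two sides of the uniqueness threshold.

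\section{Preliminary Results}\label{sec:prelim}

\subsection{Properties of the energy and the cost}
By \ref{A1}, $s^*\geq0$ is nondecreasing in $p$ and tends to $0$ as $p\to-\infty$. The functions $s^*(k,\cdot)$ and $a(k,\cdot)\leq s^*(k+1,\cdot)$ are bounded for each $k$. The function $a(\cdot,x)$ is continuous and nondecreasing, and $a(k)\downarrow0$ a.e.\ as $k\downarrow p_*$. We have
\begin{equation}\label{young}
s(z,x)+s^*(p,x)\geq pz,\quad\text{with equality exactly when }z=a(p,x).
\end{equation}
On $\{0\leq z\leq a(M,x)\}$, the function $s$ is bounded, and continuous in $z$. By truncation, the set
\[
X_0:=\{\rho\in X:\ a(k)\leq\rho\leq a(M)\text{ for some }p_*<k\leq M<\infty\}
\]
is dense in $X$. Each such $\rho$ equals $a(p)$ for a measurable $p$ with values in $[k,M]$.

By \ref{A4}, $H$ is continuous, $H\geq H(x,0)=0$, and $C^{-1}|\xi|^q-C\leq H\leq C(1+|\xi|^q)$. Its subgradients are bounded by $C(1+|\xi|^{q-1})$. Jensen's inequality gives
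\begin{equation}\label{coercive}
c_\tau(x,y)\geq\Lambda^{-1}\tau\Big|\frac{x-y}\tau\Big|^r-\Lambda\tau .
\end{equation}
The cost vanishes on the diagonal. It is nonincreasing in $\tau$, since waiting is free. It is also continuous on $\bar\Omega\times\bar\Omega$. Indeed, to move an endpoint by a small distance $h$, append a path in $G$ of duration $h$ and bounded speed, and run the old path faster by the factor $\tau/(\tau-h)$. As $|\partial_vL|\leq C(1+|v|^{r-1})$, this adds at most $C_\tau h$ to the action of a nearly optimal path.

\subsection{A chain rule}
The next lemma is a version of the argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:chain}
Let $\rho,\rho_0$ be bounded and let $m\in L^r(\Omega_T)$ satisfy \eqref{CE}. Let $b(z,x)$ be integrable in $x$, and convex and uniformly Lipschitz in $z$. Suppose $u\in L^q(0,T;W^{1,q}(\Omega))$ and $u\in\partial_zb(\rho,x)$ a.e. Then $B(t):=\int_\Omega b(\rho(t),x)$ satisfies
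\[
B'=\int_\Omega m\cdot\nabla u\quad\text{in }\mathcal D'(0,T),\qquad \esslimsup_{t\to0}B(t)\leq B_0:=\int_\Omega b(\rho_0,x).
\]
\end{lemma}
\begin{proof}
Convexity and \eqref{CE} give, for $h>0$ and a.e.\ $t$,
\[
\int_\Omega\nabla u(t)\cdot\int_t^{t+h}m\ \leq\ B(t+h)-B(t)\ \leq\ \int_\Omega\nabla u(t+h)\cdot\int_t^{t+h}m .
\]
After division by $h$, both bounds converge to $\int m\cdot\nabla u$ in $L^1_{loc}(0,T)$. This proves the first claim, so $B$ agrees a.e.\ with an absolutely continuous function on $[0,T]$. Likewise $B(t)-B_0\leq\int_\Omega\nabla u(t)\cdot\int_0^tm$. Averaging, we get
\[
\frac1h\int_0^hB-B_0\leq\norm{\nabla u}_{L^q(\Omega_h)}\norm{m}_{L^r(\Omega_h)}\to0.\qedhere
\]
\end{proof}

\section{The Dual Problem and the Dissipation in One Step}\label{sec:dual}

For $p\in C(\bar\Omega)$, define
\[
Q_\tau p(y):=\min_{x\in\bar\Omega}\,p(x)+c_\tau(x,y),\qquad J^*(p,\mu):=\int_\Omega\mu\,Q_\tau p-s^*(p,x)\,dx .
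\]
We call a maximizer of $J^*(\cdot,\mu)$ over $C(\bar\Omega)$ a \emph{pressure for $\mu$}. Kantorovich duality \cite[Chapter 1]{San} states that $C_\tau(\rho,\mu)=\max_\phi\int\mu\,Q_\tau\phi-\rho\phi$ for densities of equal mass. The following proposition adapts \cite[Proposition 3.1]{JKT} and the lattice argument of \cite{LS}.

\begin{prop}\label{prop:dual}
\leavevmode
\begin{enumerate}
\item Every $\mu\in X$ has a pressure $p$. For any such $p$, the density $\rho=a(p)$ lies in $X$ and is the unique minimizer in \eqref{primal}. It satisfies
\begin{equation}\label{onestep}
E(\rho)+C_\tau(\rho,\mu)+\int_\Omega\mu\,(p-Q_\tau p)\leq E(\mu).
\end{equation}
\item If $p,p'$ are pressures for densities $\mu\leq\mu'$, then $p\wedge p'$ is a pressure for $\mu$, and $p\vee p'$ is one for $\mu'$.
\item If $\mu\in X$ and $a(k)\leq\mu\leq a(M)$ with $k\leq M$, then $\mu$ has a pressure with values in $[k,M]$.
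\end{enumerate}
\end{prop}
\begin{proof}
(1) Replacing $p$ by $\max_y\big(Q_\tau p(y)-c_\tau(\cdot,y)\big)\leq p$ leaves $Q_\tau p$ unchanged and does not decrease $J^*$. So a maximizing sequence may be taken equicontinuous, with bounded oscillation. For such functions, $J^*(p,\mu)\leq(\min p+C)\int\mu-\int s^*(\min p,x)$. This tends to $-\infty$ as $\min p\to\pm\infty$, because $0<\int\mu<\int\bar a$. Hence a maximizer $p$ exists.

Perturb $p$ in the direction $\phi-p$ and use the concavity of $Q_\tau$. This gives
\[
\int\mu\,(Q_\tau\phi-Q_\tau p)\leq\int\rho\,(\phi-p)\qquad\text{for all }\phi\in C(\bar\Omega).
\]
Taking $\phi=p\pm1$ shows that $\int\rho=\int\mu$, and then $C_\tau(\rho,\mu)=\int\mu\,Q_\tau p-\rho p$. For any competitor $\rho'$,
\[
E(\rho')+C_\tau(\rho',\mu)\geq E(\rho')+\int\mu\,Q_\tau p-\rho'p\geq J^*(p,\mu).
\]
By \eqref{young}, equality holds throughout exactly when $\rho'=\rho$. Finally, $E(\mu)-E(\rho)\geq\int p(\mu-\rho)$, which is \eqref{onestep}.

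(2) We have $Q_\tau(p\wedge p')=Q_\tau p\wedge Q_\tau p'$ and $Q_\tau(p\vee p')\geq Q_\tau p\vee Q_\tau p'$. Therefore
\[
J^*(p\wedge p',\mu)+J^*(p\vee p',\mu')-J^*(p,\mu)-J^*(p',\mu')\geq\int(\mu'-\mu)(Q_\tau p-Q_\tau p')_+\geq0.
\]

(3) Since $Q_\tau p\leq p$, with equality for constants, each constant $k$ is a pressure for $a(k)$. Now apply (2) twice.
\end{proof}

To identify a nonlinear flux, the last term on the left of \eqref{onestep} must control $H(x,-\nabla p)$ with constant one. We achieve this by averaging the pressure along the Hopf--Lax flow. The device is related to De Giorgi's interpolation, used in \cite{FGY}, and to Kuwada's lemma in \cite{AGS}.

\begin{lemma}\label{lem:HL}
Let $p\in C(\bar\Omega)$, $g:=(p-Q_\tau p)/\tau$ and $P:=\frac1\tau\int_0^\tau Q_\sigma p\,d\sigma$. Then $P\in W^{1,\infty}(\Omega)$, and
\[
0\leq p-P\leq\tau g,\qquad H(x,-\nabla P)\leq g\quad\text{a.e.\ in }\Omega.
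\]
\end{lemma}
\begin{proof}
The first bound follows from $Q_\tau p\leq Q_\sigma p\leq p$ for $\sigma\leq\tau$. Suppose that $0<h<\tau$ and that the segment from $y$ to $y+hv$ lies in $\Omega$. Concatenating paths gives
\[
Q_{\sigma+h}p(y)\leq Q_\sigma p(y+hv)+\int_0^hL(y+tv,v)\,dt .
\]
Integrate over $\sigma\in(0,\tau-h)$, and use $Q_\tau p\leq Q_\sigma p\leq p$ on the two missing intervals of length $h$. We obtain
\[
P(y)-P(y+hv)\leq\frac h\tau\big(p(y)-Q_\tau p(y+hv)\big)+\int_0^hL(y+tv,v)\,dt.
\]
Taking $|v|=1$ shows that $P\in W^{1,\infty}(\Omega)$. At a point of differentiability, divide by $h$ and let $h\to0$. Since $Q_\tau p$ is continuous, $-v\cdot\nabla P(y)-L(y,v)\leq g(y)$ for all $v$.
\end{proof}

\section{$L^1$-contraction for Arbitrary Costs}\label{sec:contraction}

In the setting of Theorem \ref{thm:contraction} there may be neither optimal maps nor dual maximizers. As in \cite{LS}, we exchange mass between two competitors. We construct the exchange directly, by regarding the difference of two plans as a flow. The following lemma plays the role of the classical path decomposition of network flows.

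For a finite measure $f\geq0$ on $Z\times Z$ with marginals $f_1,f_2$, write $\dv f:=f_1-f_2$. A \emph{subflow} of $f$ is a measure $f'$ with $0\leq f'\leq f$.

\begin{lemma}\label{lem:flow}
Let $D=\dv f$ and let $B\subset Z$ be measurable. Then $f$ has a subflow with divergence $\one_BD_+-hD_-$, and a subflow with divergence $h'D_+-\one_BD_-$, for some measurable $h,h':Z\to[0,1]$.
\end{lemma}
\begin{proof}
Set $\varpi:=f_1+D_-=f_2+D_+$. Starting from $h_0=0$, define $h_{n+1}$ by
\[
h_{n+1}\varpi=\one_BD_++\big(h_n(z)f(dz,dz')\big)_2 .
\]
By induction, $0\leq h_n\leq h_{n+1}\leq1$ holds $\varpi$-a.e. With $h=\lim h_n$, the subflow $h(z)f(dz,dz')$ has divergence $hf_1-(h\varpi-\one_BD_+)=\one_BD_+-hD_-$. For the second claim, interchange the two factors of $Z\times Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $\pi_0,\pi_1$ be minimizing plans for $\mu_0,\mu_1$, with $\cX$-marginals $\nu_0$ and $\tilde\nu_1$. On $Z=\cX\sqcup\cY$, let $f$ be the flow that carries $(\pi_1-\pi_0)_+$ from $\cY$ to $\cX$, and $(\pi_1-\pi_0)_-$ from $\cX$ to $\cY$. Then $D=\dv f$ equals $\mu_1-\mu_0$ on $\cY$ and $\nu_0-\tilde\nu_1$ on $\cX$.

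Apply Lemma \ref{lem:flow} twice with $B=\cX$. We get subflows $f''\leq f'\leq f$ with
\[
\dv f'=\one_\cX D_+-hD_-,\qquad \dv f''=\one_\cX(h'D_+-hD_-).
\]
The flow $f''$ corresponds to a signed measure $\gamma=\vartheta(\pi_1-\pi_0)$ with $0\leq\vartheta\leq1$. Its marginals are
\[
\gamma_\cY=0,\qquad\gamma_\cX=h(\tilde\nu_1-\nu_0)_+-h'(\tilde\nu_1-\nu_0)_- .
\]
Thus $\pi_0+\gamma$ and $\pi_1-\gamma$ are nonnegative and admissible for $\mu_0$ and $\mu_1$. Their total transport cost equals that of $\pi_0$ and $\pi_1$. By \eqref{local}, their total energy is no larger. So both are minimizers, and $\nu_1:=\tilde\nu_1-\gamma_\cX\in\cM(\mu_1)$.

We have $(\nu_1-\nu_0)_+=(1-h)\one_\cX D_-$. Since $\dv f$ and $\dv f'$ have total mass zero,
\[
\norm{(\nu_1-\nu_0)_+}\leq\int_Z(1-h)\,dD_-=D_+(Z)-D_+(\cX)=\norm{(\mu_1-\mu_0)_+}.
\]
The bound on the negative part follows, because $\nu_i$ and $\mu_i$ have equal mass.
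\end{proof}

Combined with Proposition \ref{prop:dual}, the theorem gives
\begin{equation}\label{contr}
\norm{(J_\tau\mu-J_\tau\mu')_+}\leq\norm{(\mu-\mu')_+}\qquad\text{for }\mu,\mu'\in X.
\end{equation}

\section{Equicontinuity and Compactness of the Scheme}\label{sec:compact}

Fix $\rho_0\in X_0$ with $a(k)\leq\rho_0\leq a(M)$, where $p_*<k\leq M$. Let $\rho^n:=J_\tau^n\rho_0=a(p^n)$, where $p^n$ is any pressure for $\rho^{n-1}$ with values in $[k,M]$. Let $g^n,P^n$ be given by Lemma \ref{lem:HL}, and let $\pi^n$ be an optimal plan for $C_\tau(\rho^n,\rho^{n-1})$. For $t\in((n-1)\tau,n\tau]$, we denote $p^n,g^n,P^n,\rho^{n-1}$ by $p^\tau(t),g^\tau(t),P^\tau(t),\bar\rho^\tau(t)$. Summing \eqref{onestep} gives
\begin{equation}\label{dEDI}
E(\rho^N)+\sum_{n=1}^N\int c_\tau\,d\pi^n+\int_0^{N\tau}\!\!\int_\Omega\bar\rho^\tau g^\tau\leq E(\rho_0).
\end{equation}
Recall that $E$ is bounded below and $\bar\rho^\tau\geq\essinf a(k)>0$. With \eqref{coercive}, we deduce
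\begin{equation}\label{bounds}
\int_0^\infty\!\!\int_\Omega g^\tau\leq C,\qquad\sum_{n=1}^N\tau\int\Big|\frac{x-y}\tau\Big|^rd\pi^n\leq C(1+N\tau).
\end{equation}

Contraction reduces equicontinuity in time to a statement at $t=0$. There we use strict convexity, in the manner of Visintin \cite{Vi}.

\begin{lemma}\label{lem:time}
Let $\omega(h):=\sup\{\norm{J_\tau^n\rho_0-\rho_0}:\ \tau>0,\ n\tau\leq h\}$. Then $\omega(h)\to0$ as $h\to0$, and $\norm{\rho^\tau(t)-\rho^\tau(t')}\leq\omega(|t-t'|+\tau)$.
\end{lemma}
\begin{proof}
The second claim follows from \eqref{contr}. For the first, let $\mu_j=J_{\tau_j}^{n_j}\rho_0$ with $n_j\tau_j\to0$. By \eqref{bounds} and H\"older's inequality, $|\int\phi\,(\mu_j-\rho_0)|\leq C\operatorname{Lip}(\phi)(n_j\tau_j)^{1/q}$. As the $\mu_j$ are uniformly bounded, they converge weakly-$*$ in $L^\infty$ to $\rho_0$.

Write $\rho_0=a(p_0)$ with $p_0$ bounded, and set
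\[
R(z,x):=s(z,x)-s(\rho_0(x),x)-p_0(x)(z-\rho_0(x)).
\]
By \eqref{young}, $R(\cdot,x)$ is convex and nonnegative, and it vanishes only at $\rho_0(x)$. Since $E(\mu_j)\leq E(\rho_0)$, we have $\int R(\mu_j,x)\leq-\int p_0(\mu_j-\rho_0)\to0$. Hence $\mu_j\to\rho_0$ in measure, and so in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}: convergence]
Let $\rho_0\in X_0$, and fix a sequence $\tau\to0$. Given $t\geq0$ and $h>0$, use \eqref{bounds} to choose $t_\tau\in(t,t+h)$ with $\int g^\tau(t_\tau)\leq C/h$. By Lemma \ref{lem:HL}, $P^\tau(t_\tau)$ is bounded in $W^{1,q}(\Omega)$, and $\norm{p^\tau(t_\tau)-P^\tau(t_\tau)}\leq C\tau/h$. So the sequence $p^\tau(t_\tau)$ is precompact in $L^1$. By dominated convergence, so is $\rho^\tau(t_\tau)=a(p^\tau(t_\tau))$.

Since $h$ is arbitrary, Lemma \ref{lem:time} shows that the sequence $\rho^\tau(t)$ is precompact. The Arzel\`a--Ascoli argument gives a subsequence converging in $L^1$, locally uniformly in $t$, to a continuous curve.

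Diagonalize over a countable dense subset of $X_0$. By \eqref{contr}, the resulting subsequence converges for every $\rho_0\in X$. The limit $S(t)\rho_0$ is continuous in $t$, and it inherits the contraction and the conservation of mass. Finally, $\lceil t/\tau\rceil+\lceil t'/\tau\rceil$ and $\lceil(t+t')/\tau\rceil$ differ by at most one, so $S(t+t')=S(t)S(t')$.
\end{proof}

\section{Identification of the Continuum Limit}\label{sec:limit}

We now prove the last assertion of Theorem \ref{thm:limit}. Let $\rho_0\in X$ satisfy $\rho_0\leq a(M)$, and set $\rho(t)=S(t)\rho_0$. In the first two steps we construct $p$ and $m$ with all the properties of a weak solution except the inclusion for $m$. In its place we prove
\begin{equation}\label{EDI}
E(\rho(T))+\int_{\Omega_T}\rho H(x,-\nabla p)+\int_{\Omega_T}\big(\xi\cdot m-\rho H(x,\xi)\big)\leq E(\rho_0)
\end{equation}
for all $\xi\in L^q(\Omega_T;\R^d)$. We use the following fact. If $\rho_j\geq0$ are uniformly bounded, $\rho_j\to\rho$ in $L^1$ and $\xi_j\rightharpoonup\xi$ in $L^q$, then
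\begin{equation}\label{lsc}
\liminf_j\int\rho_jH(x,\xi_j)\geq\int\rho H(x,\xi).
\end{equation}
To see this, bound $H(x,\xi_j)$ below by $v\cdot\xi_j-L(x,v)$, pass to the limit, and optimize over bounded measurable fields $v$.

\medskip
\noindent\emph{Step 1: data in $X_0$.}
Define $m^\tau=m^n$ on the $n$-th time interval by
\[
\int_\Omega\xi\cdot m^n=\int\xi(y)\cdot\frac{x-y}\tau\,d\pi^n\qquad\text{for all }\xi\in C(\bar\Omega;\R^d).
\]
The densities are bounded, so $m^\tau$ is bounded in $L^r(\Omega_T)$ by \eqref{bounds}. Along a further subsequence, $m^\tau\rightharpoonup m$ in $L^r$, and $p^\tau\rightharpoonup p$ weakly-$*$ in $L^\infty$, with $k\leq p\leq M$. By Lemma \ref{lem:HL} and \eqref{bounds}, we also have $P^\tau\rightharpoonup p$ in $L^q(0,T;W^{1,q}(\Omega))$.

For bounded $\phi$, pass to the limit in $\int(\rho^\tau-a(\phi))(p^\tau-\phi)\geq0$. Taking $\phi=p\pm\e\psi$ and letting $\e\to0$ gives $\rho=a(p)$.

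For $\phi\in C_c^\infty(\R^d)$ and $\beta=\min(r,2)$,
\[
\int(\rho^n-\rho^{n-1})\phi=\tau\int m^n\cdot\nabla\phi+O\Big(\int|x-y|^\beta d\pi^n\Big).
\]
By \eqref{bounds}, the errors sum to $O(\tau^{\beta-1})$. Such $\phi$ are dense in $W^{1,q}(\Omega)$, so \eqref{CE} follows.

It remains to bound the transport cost from below. Fix $R,\eta>0$. There is $C$ such that $H(z,\xi)\leq H(y,\xi)+\eta+C|z-y|$ for $y\in\bar\Omega$, $z\in G$ and $|\xi|\leq R$. A path $\gamma$ from $y$ to $x$ with action $\mathcal A$ satisfies $|\gamma(t)-y|\leq\int|\gamma'|\leq C(\tau+\mathcal A)$. Integrating $L(\gamma,\gamma')\geq\xi\cdot\gamma'-H(\gamma,\xi)$ therefore yields
\[
(1+C\tau)\,c_\tau(x,y)\geq\xi\cdot(x-y)-\tau H(y,\xi)-\tau\eta-C\tau^2 .
\]
Insert $\xi=\xi(y,t)$ with $\xi\in C_c(\Omega_T;\R^d)$. Integrate against $\pi^n$, average over the $n$-th time interval, and sum over $n\leq N=\lceil T/\tau\rceil$. Letting $\tau\to0$ and then $\eta\to0$, we find
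\[
\liminf_{\tau\to0}\sum_{n=1}^N\int c_\tau\,d\pi^n\geq\int_{\Omega_T}\xi\cdot m-\rho H(x,\xi).
\]
Now \eqref{dEDI}, Lemma \ref{lem:HL} and \eqref{lsc} give \eqref{EDI} for these $\xi$. It extends to $\xi\in L^q$ by density.

\medskip
\noindent\emph{Step 2: data with vacuum.}
As in \cite{JKT}, we approximate from above. Let $k_j\downarrow p_*$ and $\rho_{0,j}:=\rho_0\vee a(k_j)$, which lies in $X_0$ once $k_j$ is close to $p_*$. Then $\rho_{0,j}\to\rho_0$ in $L^1$, and $E(\rho_{0,j})\to E(\rho_0)$.

By \eqref{contr}, the discrete densities decrease with $j$. The discrete pressures $p_j^n\in[k_j,M]$ may be chosen to decrease as well: replace $p_j^n$ by $\min_{i\leq j}p_i^n$ and use Proposition \ref{prop:dual}(2). Apply Step 1 along a diagonal subsequence. We obtain triples $(\rho_j,p_j,m_j)$ with $\rho_j\to\rho$ in $C([0,T];L^1)$ and with $p_j$ decreasing to some $p\in[p_*,M]$. In particular $\rho=a(p)$.

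By \eqref{EDI} and the growth of $H$, the fields $m_j$ are bounded in $L^r$. A weak limit $m$ satisfies \eqref{CE}. Fix $k>p_*$. On $\{p_j>k\}$ we have $\rho_j\geq\essinf a(k)>0$. Hence $p_j\vee k$ is bounded in $L^q(0,T;W^{1,q})$, and it converges weakly to $p\vee k$. Since $H\geq H(x,0)=0$, \eqref{lsc} gives \eqref{EDI} with $p\vee k$ in place of $p$. Monotone convergence as $k\downarrow p_*$ gives \eqref{EDI} itself.

\medskip
\noindent\emph{Step 3: the flux.}
Take the supremum over $\xi$ in \eqref{EDI}. It follows that $m=\rho v$ for some field $v$, and
\begin{equation}\label{EDI2}
E(\rho(T))+\int_{\Omega_T}\rho\big(H(x,-\nabla p)+L(x,v)\big)\leq E(\rho_0).
\end{equation}
By the growth bounds, $m\cdot\nabla p$ is integrable. For $p_*<k\leq M$, set
\[
s_k(z,x):=\max_{k\leq\lambda\leq M}\big(\lambda z-s^*(\lambda,x)\big).
\]
Then $p\vee k\in\partial_zs_k(\rho,x)$, and $s_k\uparrow s$ on $\{0\leq z\leq a(M,x)\}$ as $k\downarrow p_*$. Lemma \ref{lem:chain} and the continuity of $\rho$ give
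\[
\int_\Omega s_k(\rho(T),x)-s_k(\rho_0,x)=\int_{\{p>k\}}m\cdot\nabla p .
\]
In the limit, $E(\rho(T))-E(\rho_0)=\int_{\Omega_T}m\cdot\nabla p$. So \eqref{EDI2} becomes
\[
\int_{\Omega_T}\rho\big(H(x,-\nabla p)+L(x,v)+v\cdot\nabla p\big)\leq0 .
\]
The integrand is nonnegative by Young's inequality, so it vanishes a.e. This means that $m\in\rho\,\partial_\xi H(x,-\nabla p)$, and Theorem \ref{thm:limit} is proved.\qed

\section{Uniqueness at the Threshold}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $S$ be any semigroup given by Theorem \ref{thm:limit}, and let $(\rho_1,p_1,m_1)$ be any weak solution with datum $\rho_0$. Take $k>p_*$ close to $p_*$. Let $(\rho_2,p_2,m_2)$ be the weak solution from Step 1 above with $\rho_2(t)=S(t)(\rho_0\vee a(k))$, so that $p_2\geq k$. Let $M$ bound both pressures from above.

It suffices to show that $\rho_1\leq\rho_2$. Indeed, letting $k\downarrow p_*$ then gives $\rho_1(t)\leq S(t)\rho_0$, and equality holds because the masses agree. Consequently all subsequential limits of the scheme coincide on $X_0$, and hence on $X$.

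Let $\theta_\e(w):=\min(w_+/\e,1)$. For $\psi\in W^{1,q}(\Omega)$ with $k\leq\psi\leq M$, define
\[
b_\e(z;\psi):=\frac1\e\int_0^\e\big(z-a(\psi+\lambda)\big)_+d\lambda,\qquad
\tilde b_\e(z;\psi):=\frac1\e\int_0^\e\big(a(\psi-\lambda)-z\big)_+d\lambda .
\]
At $z=a(p)$, these convex functions have the subgradients $\theta_\e(p-\psi)=\theta_\e(p\vee k-\psi)$ and $-\theta_\e(\psi-p)$, respectively. Put $w:=p_1(t)\vee k-p_2(t')$. Applying Lemma \ref{lem:chain} in each time variable, we get
\begin{equation}\label{double}
\begin{split}
&\partial_t\int_\Omega b_\e\big(\rho_1(t);p_2(t')\big)+\partial_{t'}\int_\Omega\tilde b_\e\big(\rho_2(t');p_1(t)\vee k\big)\\
&\qquad=\frac1\e\int_{\{0<w<\e\}}\big(m_1(t)-m_2(t')\big)\cdot\nabla w\qquad\text{in }\mathcal D'((0,T)^2).
\end{split}
\end{equation}
Since $\rho_2\geq a(k)$, both integrals on the left converge boundedly, as $\e\to0$, to $f(t,t'):=\norm{(\rho_1(t)-\rho_2(t'))_+}$.

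On $\{w>0\}$ both pressures lie in $[k,M]$, and $\rho_1\geq\essinf a(k)>0$. Write $\xi_i=-\nabla p_i$, $m_i=\rho_iv_i$ and $N=1+|\xi_1|+|\xi_2|$. Then
\[
(m_1-m_2)\cdot\nabla w=-\rho_1(v_1-v_2)\cdot(\xi_1-\xi_2)-(\rho_1-\rho_2)\,v_2\cdot(\xi_1-\xi_2).
\]
By monotonicity of $\partial_\xi H$, this is at most $C|\rho_1-\rho_2|N^q$. Under \eqref{H}, Young's inequality also bounds it by $C|\rho_1-\rho_2|^2N^q$. Under either hypothesis of the theorem it is therefore at most $CwN^q$. So the right side of \eqref{double} is at most $C\int_{\{0<w<\e\}}N^q$, which tends to zero in $L^1((0,T)^2)$.

We conclude that $(\partial_t+\partial_{t'})f\leq0$. As $f$ is continuous in $t'$, uniformly in $t$, the function $f(t,t)$ agrees a.e.\ with a nonincreasing function.

Finally, apply the second part of Lemma \ref{lem:chain} to $b_\e$ and let $\e\to0$. This gives
\[
\esslimsup_{t\to0}\norm{(\rho_1(t)-a(\psi))_+}\leq\norm{(\rho_0-a(\psi))_+}.
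\]
Choose smooth functions $\psi$ with $a(\psi)\to\rho_2(0)\geq\rho_0$ in $L^1$. It follows that $\esslimsup_{t\to0}f(t,t)=0$, and hence $\rho_1\leq\rho_2$.
\end{proof}

\section{Non-uniqueness below the Threshold}\label{sec:sharp}

Fix $\alpha<\frac12$. It suffices to treat $d=3$, since one can then take the product of $\Omega$ with a cube. We build two solutions whose fluxes differ, on average, by two stationary streams of opposite sign. Both streams join the same pair of Cantor sets, where their sources cancel. The maximum of the two solutions keeps only one stream, so it is not a solution. Uniqueness would force it to be one. The idea of carrying a flux through a fractal on which the field vanishes goes back to Whitney \cite{Wh}.

\subsection{Microstructure}
We first show how a small change of density, of one sign, can deflect the flux. We use the classical assemblages of coated ellipsoids, due to Hashin and Shtrikman for spheres and to Milton and Tartar in general; see \cite[Chapter 7]{Mi}.

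\begin{lemma}\label{lem:cell}
There are $\eta,C>0$ with the following property. Let $U\subset\R^3$ be bounded and open, let $\e>0$, and let $\delta\in\R$ and $e,j\in\R^3$ satisfy
\[
0<|\delta|\leq\eta,\qquad|e|\leq\eta|\delta|,\qquad|j-\delta e_1|\leq\eta|\delta| .
\]
Then there are measurable $\rho_1,\rho_2:U\to[C^{-1},C]$ with $\frac12\leq\delta^{-1}(\rho_2/\rho_1-1)\leq\frac32$, and $C$-Lipschitz functions $u_1,u_2$ vanishing outside $U$ with $|u_i|\leq\e$, such that
\[
\one_U\big(\rho_1(e_1+\nabla u_1)-e_1\big)\quad\text{and}\quad\one_U\big(\rho_2(e_1+e+\nabla u_2)-e_1-j\big)
\]
are divergence free in $\R^3$.
\end{lemma}
\begin{proof}
Say that a conductivity $\kappa$ on $U$ \emph{realizes} a constant matrix $\sigma$ if for each $\xi\in\R^3$ there is a Lipschitz $u$, vanishing outside $U$, such that $\one_U(\kappa(\xi+\nabla u)-\sigma\xi)$ is divergence free.

\emph{Coated ellipsoids.} For a positive definite matrix $R$, let $\mathcal E_h:=\{x:x\cdot(R+hI)^{-1}x<1\}$. By the classical formula for ellipsoids \cite{Ke}, the decaying solution of $\Delta N=\one_{\mathcal E_0}$ is
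\[
N(x)=\frac{\sqrt{\det R}}4\int_{\{h\geq0:\,x\in\mathcal E_h\}}\frac{x\cdot(R+hI)^{-1}x-1}{\sqrt{\det(R+hI)}}\,dh .
\]
Let $\vartheta:=|\mathcal E_0|/|\mathcal E_1|$, and let $\Theta\in W^{2,\infty}$ be the decaying solution of $\Delta\Theta=\vartheta^{-1}\one_{\mathcal E_0}-\one_{\mathcal E_1}$. The formula shows that $\Theta=0$ outside $\mathcal E_1$, and that in $\mathcal E_0$
\[
D^2\Theta=A:=\frac{\sqrt{\det(R+I)}}2\int_0^1\frac{(R+hI)^{-1}}{\sqrt{\det(R+hI)}}\,dh .
\]
Put a scalar conductivity $\beta>0$ in the shell $\mathcal E_1\setminus\mathcal E_0$, and a symmetric matrix $\sigma_c>\beta I$ in the core $\mathcal E_0$. We claim that this realizes
\begin{equation}\label{eff}
\sigma=\beta\big(I+(A+\Gamma)^{-1}\big),\qquad\Gamma:=\beta\vartheta^{-1}(\sigma_c-\beta I)^{-1}.
\end{equation}
Take $b=-(A+\Gamma)^{-1}\xi$ and $u=b\cdot\nabla\Theta$, so that $\sigma\xi=\beta(\xi-b)$. The field $\sigma\xi+\beta(D^2\Theta-\Delta\Theta\,I)b$ is divergence free and equals $\sigma\xi$ outside $\mathcal E_1$. In the shell it equals $\beta(\xi+\nabla u)$. In the core we have $\xi+\nabla u=-\Gamma b$, and the field equals $\beta(\xi+\nabla u)-\beta b/\vartheta=\sigma_c(\xi+\nabla u)$. This proves the claim.

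By Vitali's theorem, any bounded open set can be filled, up to a null set, with disjoint translated and dilated copies of $\mathcal E_1$. This realizes $\sigma$ on that set, with the same bound on $\nabla u$. By using small copies we can make $\sup|u|$ as small as we like.

\emph{An isotropic medium with anisotropic response.} Fix a unit vector $n$. Let $\sigma_c$ be the matrix realized with $R=I+t'n\otimes n$, shell conductivity $2$ and core conductivity $3$. Use $\sigma_c$ in the cores of a second assemblage, with $R=I+t\,n\otimes n$ and shell conductivity $1$. The gradient is constant in each of these cores, so we may fill them with the first assemblage. We obtain a scalar conductivity with values $1,2,3$ that realizes a matrix $\sigma=\lambda I+\mu\,n\otimes n$. The numbers $\lambda,\mu$ do not depend on $n$.

When $t=0$, \eqref{eff} shows that $\mu$ has the sign of $t'$. By continuity, for a small $t\neq0$ there is $t'\in(-\frac12,\frac12)$ with $\mu=0$. Fix these values, and write $\sigma=\lambda_0I$. For the outer ellipsoids, $A+\Gamma$ is then scalar while $A$ is not. Hence $\sigma_c$ is not scalar.

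Keep this geometry, and replace the three conductivities by
\[
(1+y_1)/\lambda_0,\qquad2(1+y_2)/\lambda_0,\qquad3(1+y_2)/\lambda_0 .
\]
Now $(\lambda,\mu)$ is a smooth function of $y=(y_1,y_2)$ near $0$, equal to $(1+\delta,0)$ at $y=(\delta,\delta)$. At $y=0$ we have $\partial_{y_2}\Gamma=-\vartheta^{-1}\sigma_c(\sigma_c-I)^{-2}$. This is not scalar, because $z/(z-1)^2$ is strictly decreasing for $z>1$. Thus $\partial_{y_2}\mu\neq0$, and $y\mapsto(\lambda,\mu)$ is a diffeomorphism near $0$.

\emph{Choice of the parameters.} Let $\xi=e_1+e$ and $z=e_1+j-(1+\delta)\xi$, so that $|z|\leq3\eta|\delta|$. Choose $n$ at angle $\pi/4$ to $\xi$, in a plane containing $\xi$ and $z$. Then $z=\lambda'\xi+\mu'(n\cdot\xi)n$ with $|\lambda'|+|\mu'|\leq C\eta|\delta|$. Choose $y$ with $(\lambda,\mu)=(1+\delta+\lambda',\mu')$. Then $\sigma\xi=e_1+j$ and $|y_i-\delta|\leq C\eta|\delta|$.

On one and the same assemblage in $U$, let $\rho_1$ be the conductivity with parameter $0$, and $\rho_2$ the one with parameter $y$. For small $\eta$ these have the required properties.
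\end{proof}

\subsection{Two streams with a common source}
The restriction $\alpha<\frac12$ enters only in the next lemma. We write $F_1=F\cdot e_1$.

\begin{lemma}\label{lem:tree}
Let $\eta>0$. There are a Lipschitz function $w$ and a bounded divergence free field $F$ on $\R^3$, supported in $[0,2]\times[0,1]^2$, with the following properties.
\begin{enumerate}
\item $F=0$ outside $U:=\{w\neq0\}$, and $\nabla\cdot(\one_{\{w>0\}}F)\neq0$.
\item $U$ has a locally finite triangulation such that $w$ is affine and $F$ is constant in each simplex.
\item In each simplex, with $C$ independent of the simplex,
\begin{equation}\label{cone}
\begin{gathered}
wF_1>0,\qquad|F_1|<\eta,\qquad|F_1|<C|w|^\alpha,\\
|F-F_1e_1|+|\nabla w|<\eta|F_1|.
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{One generation.} Write $x=(x_1,y)$ with $y\in\R^2$, and let $\mathcal Q=[0,1]^3$. Since $\alpha<\frac12$, we can fix an integer $\ell>16$ with
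\begin{equation}\label{ell}
16/\ell\leq(4/\ell^2)^\alpha .
\end{equation}
Set $N=\ell^3$ and $\lambda=1/(4\ell)$. For $i\in\{0,\dots,\ell-1\}^3$, let $\Phi_i(x)=i/\ell+\lambda\big(x+(1,1,1)\big)$. The $N$ cubes $\Phi_i(\mathcal Q)$ are disjoint and lie in the interior of $\mathcal Q$. Let $K$ be the Cantor set generated by the $\Phi_i$, and let $\nu$ be its self-similar probability measure with equal weights.

Fix two distinct interior points $P^\pm$ of the face $\{x_1=1\}$ of $\mathcal Q$. Join $\Phi_i(P^\pm)$ to $P^\pm$ by a smooth graph $y=\gamma_i^\pm(x_1)\in(0,1)^2$, with $\gamma_i^\pm$ constant near both ends, which meets the small cubes only at its starting point. To do so, move sideways in the gap behind $\Phi_i(\mathcal Q)$ to a line parallel to $e_1$ that misses all the cubes. Follow this line past the last cube, and then head for $P^\pm$. Curves in general position in $\R^3$ are disjoint. So, after a small perturbation away from the ends, no $+$ curve meets a $-$ curve.

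Along each curve $\gamma$, choose a smooth radius $\e(x_1)$ that increases from $\lambda\e_0$ to $\e_0$ and is constant near both ends. For small $\e_0$, the tubes $\{|y-\gamma(x_1)|<\e(x_1)\}$, without their initial discs, lie in $\mathcal Q\setminus\bigcup_i\Phi_i(\mathcal Q)$. Moreover, tubes of opposite sign have disjoint closures.

Let $\varphi\in C_c^\infty(\R^2)$ be positive on the open unit disc, zero elsewhere, and of integral one. In each tube set $Y=(y-\gamma)/\e$, and consider the field and the function
\[
N^{-1}\e^{-2}\varphi(Y)\,(1,\gamma'+\e'Y),\qquad N^{-1}\e^{-1}\varphi(Y)^2 .
\]
The field is divergence free between the ends of the tube, and it carries the flux $1/N$. Let $F^{0,\pm}$ and $w^{0,\pm}$ be the sums of these fields and functions over the tubes of one sign. In the union of those tubes,
\[
|F^{0,\pm}|+|\nabla w^{0,\pm}|\leq CF_1^{0,\pm},\qquad F_1^{0,\pm}\leq C(w^{0,\pm})^{1/2}\leq C(w^{0,\pm})^\alpha .
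\]

\emph{All generations.} Let $\Phi$ run over the compositions of $k$ of the maps $\Phi_i$, and define
\[
F^\pm:=\sum_{k\geq0}\Big(\frac{16}\ell\Big)^k\sum_\Phi F^{0,\pm}\circ\Phi^{-1},\qquad
w^\pm:=\sum_{k\geq0}\Big(\frac4{\ell^2}\Big)^k\sum_\Phi w^{0,\pm}\circ\Phi^{-1}.
\]
Different terms are nonzero on disjoint sets. Since $16/\ell=N^{-1}\lambda^{-2}$ and $4/\ell^2=N^{-1}\lambda^{-1}$, consecutive generations join smoothly. So $F^\pm,w^\pm$ are continuous in $\{x_1\leq1\}$, smooth away from $K$, and zero on $K$. By \eqref{ell},
\[
|F^\pm|+|\nabla w^\pm|\leq CF^\pm_1\quad\text{and}\quad0<F_1^\pm\leq C(w^\pm)^\alpha\qquad\text{on }\{w^\pm>0\}.
\]
In particular $w^\pm$ is Lipschitz. In $\{x_1<1\}$, the divergence of the sum of the first $k$ generations is a nonnegative measure, with mass $N^{-k}$ on each of the $N^k$ cubes of level $k$ and none elsewhere. Hence $\nabla\cdot F^\pm=\nu$ there.

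Reflect across $\{x_1=1\}$, with $w^\pm$ and $F_1^\pm$ even and the other components odd. Then $\nabla\cdot F^\pm=\nu-\nu'\neq0$ in $\R^3$, where $\nu'$ is the reflection of $\nu$. Thus $F=F^+-F^-$ is divergence free, and (1) holds with $w=w^+-w^-$.

Next replace $F=(F_1,F_\perp)$ and $w$ by
\[
\kappa_2\,(F_1,\kappa_1F_\perp)(x_1,y/\kappa_1)\quad\text{and}\quad\kappa_3\,w(x_1,y/\kappa_1).
\]
This preserves (1) and $\nabla\cdot F=0$. Choosing $\kappa_1,\kappa_2,\kappa_3$ small, in this order, we obtain \eqref{cone} at every point of $U$.

\emph{Piecewise affine approximation.} Write $F=\curl\Psi$ with $\Psi=\curl(-\Delta)^{-1}F$. Both $w$ and $\Psi$ are smooth in $U$. A smooth map on an open set can be approximated by maps that are piecewise affine on a locally finite triangulation, with errors in value and gradient below any prescribed positive continuous function. Approximate $(w,\Psi)$ in $U$ so closely that the sign of $w$ and the strict inequalities \eqref{cone} persist, and that the errors are below $\operatorname{dist}(\cdot,\partial U)$.

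The errors on each of the sets $\{\pm w>0\}$ extend by zero to Lipschitz maps on $\R^3$. So each field $\one_{\{\pm w>0\}}F$ changes by a curl, and its divergence is unchanged.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Omega=(-10,10)\times(-1,2)^2$ and $T=1$.

\emph{A background flow.} Define
\[
\zeta:=\Big(1-\frac{10-|x_1|}{4(1+t)}\Big)_+,\qquad\hat\rho:=1-\tfrac12\sgn(x_1)\,\zeta,\qquad\hat p:=\int_0^{x_1}\frac{(1-\zeta)^2}{\hat\rho}\,dx_1 .
\]
Where $\zeta>0$ we have $\zeta_t=(1-\zeta)/(1+t)$. It follows that $\hat\rho_t=\partial_1\big((1-\zeta)^2\big)=\nabla\cdot(\hat\rho\nabla\hat p)$, with no flux through $\partial\Omega$. For $|x_1|\leq2$ we have $\hat\rho=1$ and $\hat p=x_1$.

The functions $h_\pm(z)=(1-z)^2/(1\mp z/2)$ have negative derivative on $[0,1)$. So for $\pm x_1>0$,
\[
\mp\hat p_t=-4\int_0^\zeta h_\pm'(z)(1-z)\,dz\geq c\,\zeta\geq\tfrac c2(\zeta^2)_t,\qquad\mp\hat\rho_t=\tfrac12\zeta_t,
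\]
with $c>0$. Note that $|\zeta-\zeta'|^2\leq|\zeta^2-\zeta'^2|$ for $\zeta,\zeta'\geq0$. Hence, at each fixed $x\in\Omega$, $\hat\rho$ is a strictly increasing function of $\hat p$ on a compact interval, possibly a point. This function is $\frac12$-H\"older, uniformly in $x$.

\emph{Two perturbations.} Take $\eta$ from Lemma \ref{lem:cell}, and then $w,F,U$ from Lemma \ref{lem:tree}. In each open simplex $\Sigma$, apply Lemma \ref{lem:cell} with
\[
\delta=F_1,\qquad j=F,\qquad e=\nabla w,\qquad\e=\tfrac14\inf_\Sigma|w|>0.
\]
This defines time-independent densities $\rho_1,\rho_2$ a.e.\ in $U$, and Lipschitz functions $u_1,u_2$ vanishing outside $U$. Set $\rho_i:=\hat\rho$ outside $U$, and
\[
p_1:=\hat p+u_1,\qquad p_2:=\hat p+w+u_2 .
\]
Then
\begin{equation}\label{fluxes}
\rho_1\nabla p_1=\hat\rho\nabla\hat p+\sum_\Sigma V_{1,\Sigma},\qquad\rho_2\nabla p_2=\hat\rho\nabla\hat p+F+\sum_\Sigma V_{2,\Sigma},
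\end{equation}
where the $V_{i,\Sigma}$ are uniformly bounded, divergence free, and zero outside $\Sigma$. So both pairs satisfy \eqref{CE} with $m_i=-\rho_i\nabla p_i$. In $U$, the differences $p_2-p_1$ and $\rho_2-\rho_1$ both have the sign of $w$, and
\[
|\rho_2-\rho_1|\leq C|F_1|\leq C|p_2-p_1|^\alpha .
\]

\emph{The energy.} For $x\notin U$, define $a(\cdot,x)$ on the range of $\hat p(x,\cdot)$ by $a(\hat p,x)=\hat\rho$. For $x\in U$, let $a(\cdot,x)$ be affine between $p_1(x)$ and $p_2(x)$, with $a(p_i,x)=\rho_i$. In both cases $a(\cdot,x)$ is defined on a uniformly bounded interval $[p^-,p^+]$, with values in $[C^{-1},C]$. Extend it by $a(p^+,x)+p-p^+$ to the right and by $a(p^-,x)e^{p-p^-}$ to the left. On the remaining null set of points $x$, put $a=e^p$.

Then $a$ is strictly increasing in $p$ and $\alpha$-H\"older. The convex dual $s$ of $s^*(p,x):=\int_{-\infty}^pa(\lambda,x)\,d\lambda$ satisfies (A1)--(A3), with $p_*=-\infty$ and $\bar a=\infty$. Both $(\rho_i,p_i,m_i)$ are weak solutions for this energy, with data $\rho_i(0)\in X_0$.

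\emph{Failure of uniqueness.} Let $S$ be given by Theorem \ref{thm:limit}, and suppose that $\rho_i(t)=S(t)\rho_i(0)$ for both $i$. Since $S$ preserves order,
\[
S(t)\big(\rho_1(0)\vee\rho_2(0)\big)\geq\rho_1(t)\vee\rho_2(t).
\]
The two sides have the same mass, because $(\rho_2-\rho_1)_+$ does not depend on $t$. So they are equal, and $\rho_1\vee\rho_2$ is the density of a weak solution. Its pressure is $p_1\vee p_2$, as $a$ is strictly increasing. Subtract from its equation the one for $\rho_1$, and use \eqref{fluxes}. We obtain
\[
0=\nabla\cdot\big(\one_{\{w>0\}}(\rho_2\nabla p_2-\rho_1\nabla p_1)\big)=\nabla\cdot\big(\one_{\{w>0\}}F\big),
\]
which contradicts Lemma \ref{lem:tree}(1).

Hence, for some $i$, $\rho_i$ and $S(\cdot)\rho_i(0)$ are different densities of weak solutions with the same datum. The first solution has the stated regularity by construction, and the second by Step 1 of section \ref{sec:limit}.
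\end{proof}

\end{document}
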